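\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Id}{{\bf I}}
\begin{document}

\title{The Relation between post- and pre-measurement states from $N+o(N)$ bases in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The states left by measuring $\rho$ in $N+1$ mutually unbiased bases (MUB) of $\mathbb C^N$ add up to $\Id+\rho$. Such bases are known only when $N$ is a prime power. For general $N$, the best earlier constructions giving this relation use about $2N$ weighted bases for odd $N$ and $3N$ for even $N$. We show that with \emph{real} weights the relation holds exactly, in every dimension, with $N+O(N^{20/39+\epsilon})$ bases. This is asymptotically optimal. All weights but one can be taken equal to unity, the remaining one being negative and of size $o(N)$. Moreover, $N+2+3(N-q)$ bases suffice for any prime power $q\le N$. With \emph{positive} weights we lower $3N$ to $2N$, and we reach $N+O(\sqrt N)$ in the dimensions $N=s^2-s+1$, $s$ a prime power. The optimal order is also found for real weights and any fixed number of output copies. Whether positive weights allow $N+o(N)$ bases in all dimensions is left open.
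\end{abstract}

\maketitle

\section{The Relation for Spin - 13/2}

Let an ensemble of $N$-level systems ($N\ge2$) be in the state $\rho$. A measurement in an orthonormal basis $B=\{|\psi_j\ra\}$, with projectors ${\bf P}_j=|\psi_j\ra\la\psi_j|$, leaves it in the state $\rho_B=\sum_j{\bf P}_j\rho{\bf P}_j$. We look for bases $B_1,\dots,B_m$ and weights $c_a$ such that, for \emph{every} $\rho$,
\begin{equation}\label{rel}
\sum_{a=1}^m c_a\,\rho_{B_a}=\Id+\rho .
\end{equation}
The trace gives $\sum_ac_a=N+1$. With positive weights, eqn~(\ref{rel}) describes a mixture of sub-ensembles whose state is $(\Id+\rho)/(N+1)$. This is the relation that Dhara and Hari Dass \cite{dh} proved for $N+1$ MUB with all $c_a=1$. With real weights it is still a universal linear relation, and a pure initial state is still the leading eigenvector of the left side.

Write $R(N)$ for the least possible $m$ with real weights and $M(N)$ for the least with positive weights, so that $R(N)\le M(N)$. It is known that $M(N)=N+1$ if $N$ is a prime power \cite{iv,wf}, and that $M(N)\le N+2$ if $N+1$ is a prime power \cite{rs}. The first dimension of neither kind is $N=14$, that is, spin $13/2$. We treat it first, keeping $N$ general in the formulae.

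For $u=\sum_{x=0}^{N-1}u_x|x\ra$ put
\[
F_B(u)=\sum_j|\la\psi_j|u\ra|^4,\quad w_x=|u_x|^2,\quad S_k=\sum_{x<k}w_x .
\]
The standard basis has the form $F_0=\sum_xw_x^2$, and its post-measurement state $\rho_0$ is the diagonal part of $\rho$. Eqn~(\ref{rel}) is equivalent to
\begin{equation}\label{quartic}
\sum_ac_aF_{B_a}(u)=2\|u\|^4\quad\text{for all }u .
\end{equation}
In one direction, take $\rho=|u\ra\la u|$ and evaluate both sides of eqn~(\ref{rel}) in $u$. In the other, let ${\bf W}$ be the swap and consider
\[
{\bf Z}=\sum_{a,j}c_a{\bf P}^{(a)}_j\otimes{\bf P}^{(a)}_j-\Id\otimes\Id-{\bf W}.
\]
This operator is supported on the symmetric subspace. By eqn~(\ref{quartic}) the polynomial $\la u\otimes u|{\bf Z}|u\otimes u\ra$ in $u,\bar u$ is zero. Its coefficients are the matrix elements of ${\bf Z}$ in a basis of that subspace, so ${\bf Z}=0$. Multiplying by $\rho\otimes\Id$ and tracing out the first factor gives eqn~(\ref{rel}).

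We now add one level to a system for which the relation is known. For $k\le N$, $\tau\in\{0,1\}$ and $\sigma=\pm1$, let $B(k,\tau,\sigma)$ consist of $|k\ra,\dots,|N-1\ra$ and the $k$ orthonormal vectors
\[
\frac1{\sqrt k}\Big(\sum_{x=0}^{k-2}e^{-ix\theta}|x\ra+\sigma e^{-i(k-1)\theta}|k-1\ra\Big),
\]
where $\theta=\pi(2j+\tau)/k$ and $0\le j<k$. Define
\[
A_k^\sigma=\frac k2\big(F_{B(k,0,\sigma)}+F_{B(k,1,\sigma)}\big),\quad
U_k=\sum_{x<k}u_xe^{ix\theta}.
\]
The two values of $\tau$ together supply $2k$ equally spaced angles. Averaging a trigonometric polynomial of degree at most $2k-2$ over these angles gives its mean over the circle, which we denote by $\la\cdot\ra_\theta$. Hence
\begin{align}
A_k^+&=\la|U_k|^4\ra_\theta+k\sum_{x\ge k}w_x^2,\label{Ak}\\
A_{k+1}^\sigma&=\la|U_k+\sigma v|^4\ra_\theta+(k+1)\sum_{x>k}w_x^2,\label{Ak1}
\end{align}
with $v=u_ke^{ik\theta}$. The average of $|U_k+\sigma v|^4$ over $\sigma$ is
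\[
|U_k|^4+4w_k|U_k|^2+w_k^2+2\,{\rm Re}\,(\bar U_k^2v^2).
\]
All frequencies in $\bar U_k^2v^2$ are at least $2$, so the last term has mean zero. Also $\la|U_k|^2\ra_\theta=S_k$. The term $\la|U_k|^4\ra_\theta$ therefore cancels between eqns~(\ref{Ak}) and (\ref{Ak1}), leaving
\begin{align}
\tfrac12(A_{k+1}^++A_{k+1}^-)-A_k^+&=4w_kS_k+(1-k)w_k^2+\sum_{x>k}w_x^2\nonumber\\
&=Q_{k+1}-Q_k,\label{step}
\end{align}
where
\begin{equation}\label{Q}
Q_k=2S_k^2+(k+1)\sum_{x\ge k}w_x^2 .
\end{equation}
These polynomials have a direct meaning. If a solution of eqn~(\ref{rel}) in dimension $k$ is extended by the vectors $|k\ra,\dots,|N-1\ra$, then $\sum_ac_aF_{B_a}=Q_k$, because its weights add up to $k+1$. At the other end, $Q_N=2\|u\|^4$.

For $N=14$ take fourteen MUB of $\mathbb C^{13}$, each extended by $|13\ra$. After a common rotation we may assume that the first is $B(13,0,+)$. Eqn~(\ref{step}) with $k=13$ then gives
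\begin{align}
\Id+\rho={}&\sum_{a=2}^{14}\rho_{B_a}+\frac72\sum_{\tau,\sigma}\rho_{B(14,\tau,\sigma)}\nonumber\\
&-\frac{11}2\,\rho_{B(13,0,+)}-\frac{13}2\,\rho_{B(13,1,+)} .
\end{align}
This is the relation for spin $13/2$, with $19$ measurements.

\subsection{Measurements in fewer bases.}

Real weights cannot bring the count below $N+1$, nor can they produce a different universal relation. Suppose that $\sum_ac_a\rho_{B_a}=\alpha\rho+\beta\Id$ for all $\rho$, with $\alpha\ne0$. The traceless Hermitian matrices form a real space of dimension $N^2-1$. On it, the $a$-th measurement acts as the orthogonal projection $\Pi_a$ onto a subspace $V_a$ of dimension $N-1$. Taking differences of states we get
\begin{equation}\label{proj}
\sum_ac_a\Pi_a=\alpha\cdot{\rm id}.
\end{equation}
The trace of this map gives $\sum_ac_a=\alpha(N+1)$, while the trace of the original relation gives $\sum_ac_a=\alpha+N\beta$. So $\beta=\alpha$, and we may rescale to $\alpha=1$.

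By eqn~(\ref{proj}) the $V_a$ span the whole space, whence
\begin{equation}\label{lower}
R(N)\ge N+1 .
\end{equation}
If $m=N+1$ their sum is direct. Applying eqn~(\ref{proj}) to an element of $V_b$ then shows that $c_b=1$ and that $c_a\Pi_aV_b=0$ for $a\ne b$. Thus all weights equal one and the $V_a$ are mutually orthogonal, which says that the bases are MUB. The converse in \cite{dh,rs} therefore holds for real weights as well.

Computer-assisted proofs now exclude seven MUB in $\mathbb C^6$ \cite{oai,yang}. Together with the eight bases of \cite{rs} they give $R(6)=M(6)=8$. So $N+1$ bases cannot serve in all dimensions, even with real weights.

\section{Generalization to arbitrary $N$}

The excess over $N+1$ can nevertheless be made of lower order in every dimension.

\medskip
\noindent\textbf{Theorem 1:} \emph{(i) For $2\le n<N$,
\[
R(N)\le R(n)+4(N-n)+1 .
\]
In particular, $R(N)\le N+2+3(N-q)$ for every prime power $q\le N$.}

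\emph{(ii) For every $\epsilon>0$ and all sufficiently large $N$ there are an integer $0\le\kappa\le N^{20/39+\epsilon}$ and $m=N+1+\kappa$ bases such that, for every $\rho$,
\begin{equation}\label{main}
\sum_{a=1}^m\rho_{B_a}-\kappa\rho_0=\Id+\rho .
\end{equation}
Consequently $R(N)=N+O(N^{20/39+\epsilon})$.}

\medskip
\noindent\textbf{Proof:} For (i), sum eqn~(\ref{step}) over $k$:
\[
2\|u\|^4=Q_n+\sum_{k=n}^{N-1}\Big[\tfrac12(A_{k+1}^++A_{k+1}^-)-A_k^+\Big].
\]
The term $Q_n$ uses $R(n)$ bases, and a common rotation makes one of them equal to $B(n,0,+)$. The remaining terms use this basis, the basis $B(n,1,+)$, and the four bases $B(k,\tau,\sigma)$ for each $n<k\le N$. This gives the stated count. The particular case follows from $R(q)=q+1$.

For (ii) we place complete sets of MUB on small subsets of the levels. Call a family of disjoint subsets of $\{0,\dots,N-1\}$, all of the same prime size $k$, a \emph{layer}. On a subset $L$ of the layer choose $k+1$ MUB, one of which is the standard basis. By eqn~(\ref{quartic}) in dimension $k$, the forms of the other $k$ bases add up to
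\begin{equation}\label{block}
4\sum_{x<y,\ x,y\in L}w_xw_y+\sum_{x\in L}w_x^2 .
\end{equation}
The layer now defines $k$ bases of $\mathbb C^N$. The $a$-th of them uses the $a$-th non-standard basis on every $L$, and standard vectors on the levels not covered.

Call two levels \emph{partners} in the layer if they lie in the same $L$. Let $d_x$ be the number of partners of $x$, which is $k-1$ or $0$. By eqn~(\ref{block}), the $k$ forms of the layer add up to
\begin{equation}\label{layer}
4\sum_{x<y\ {\rm partners}}w_xw_y+\sum_x(k-d_x)w_x^2 .
\end{equation}
Suppose we have layers in which any two levels are partners \emph{exactly once}, and let $m$ be the total number of their bases. For each $x$ the numbers $d_x$ add up to $N-1$. Summing eqn~(\ref{layer}) gives
\begin{align}
\sum_{a=1}^mF_{B_a}&=4\sum_{x<y}w_xw_y+(m-N+1)\sum_xw_x^2\nonumber\\
&=2\|u\|^4+(m-N-1)F_0 .\label{total}
\end{align}
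This is eqn~(\ref{main}) with $\kappa=m-N-1$. Each layer contributes at least $1$ to the coefficient of $w_x^2$, so $\kappa\ge0$ as soon as there are two layers. It remains to find layers for which $m$ is small.

Assume for the moment that there are primes $p<q$ with
\begin{equation}\label{pq}
pq\le N\le(p+1)q .
\end{equation}
Label the levels by pairs $(i,x)$. For each $0\le i<p$ we take all $x\in\mathbb Z_q$, and for $i=p$ we take $N-pq$ values of $x\in\mathbb Z_q$. For $b,c\in\{0,\dots,q-1\}$, let the \emph{line} $L_{b,c}$ consist of those labels $(i,\,b+ci\bmod q)$ that occur. It has $p$ or $p+1$ points. Since $0,\dots,p$ are distinct modulo $q$, two labels with different $i$ lie on exactly one line.

From every line $L_{b,c}$ with $p+1$ points, remove the point with $0\le i<p$ and $i\equiv c\pmod p$. For each $c$, the $q$ resulting sets form a layer with $k=p$. These layers use $pq$ bases in all, and no two levels are partners twice.

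Join two levels by an edge if they are not yet partners. A level with $i<p$ is joined to the $q-1$ other levels with the same $i$. It has been removed from at most $\lceil q/p\rceil$ of the $q$ lines through it, and each removal gives it $p$ edges. Each of its other lines gives it at most one edge. Its degree is therefore at most
\[
(q-1)+(q+p-1)+q<4q .
\]
A level with $i=p$ is never removed, so its degree is at most $(q-1)+q$. By Vizing's theorem \cite{viz}, the edges of a simple graph of maximum degree $D$ split into at most $D+1$ matchings. A matching is a layer with $k=2$. Adding these at most $4q$ layers makes any two levels partners exactly once, and
\begin{equation}\label{count}
m\le pq+8q,\qquad\kappa<8q .
\end{equation}

We must finally satisfy eqn~(\ref{pq}) with a small $q$. We use a theorem of Jia \cite{jia}: for fixed small $\eta>0$ and fixed $C$, the interval $[n,n+n^{1/20+\eta}]$ contains a prime for all but $O(X\log^{-C}X)$ integers $n\in[X,2X]$. We need only $C=2$. Take $\eta<\epsilon$ small and set
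\[
X=N^{20/39+\eta},\quad Y=N/X,\quad h=X/Y=N^{1/39+2\eta}.
\]
For primes $p\in[Y/2,Y-1]$, the intervals
\[
J_p=\Big[\frac N{p+1},\frac Np\Big]
\]
lie in $[X,2X]$, have disjoint interiors, and have length at least $N/Y^2=h$. For large $N$ there are at least $Y/(3\log Y)$ of them. Also $(2X)^{1/20+\eta}\le h/2$ for large $N$, because
\[
\Big(\frac{20}{39}+\eta\Big)\Big(\frac1{20}+\eta\Big)<\frac1{39}+2\eta .
\]
If $J_p$ contains no prime, then every integer within $h/2$ to the right of its left endpoint is an exception in Jia's theorem. There are at least $h/4$ such integers. If no $J_p$ contained a prime, we would have at least
\[
\frac{hY}{12\log Y}\ge\frac X{12\log X}
\]
exceptions, which is impossible for large $N$.

So some $J_p$ contains a prime $q$. It satisfies eqn~(\ref{pq}), and $p<Y<X\le q\le2X$. By eqn~(\ref{count}), $\kappa<16X\le N^{20/39+\epsilon}$ for large $N$. Counting the standard basis and using eqn~(\ref{lower}), we obtain $N+1\le R(N)\le N+2+\kappa$. \hfill$\square$

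\medskip
The two parts complement each other. Part (i) is sharper when $N$ is just above a prime power; for instance $R(q+1)\le q+6$. Its weights, however, are large. In part (ii) the only negative weight is a fraction $O(N^{-19/39+\epsilon})$ of the total.

Part (ii) can also be read without any subtraction. The \emph{equal} mixture $\rho_{msmt}$ of the $m$ measured sub-ensembles has the entries
\begin{equation}
(\rho_{msmt})_{xy}=\frac{\rho_{xy}}m,\quad
(\rho_{msmt})_{xx}=\frac{1+(\kappa+1)\rho_{xx}}m ,
\end{equation}
for $x\ne y$. It differs from the relation of \cite{dh} only through a known rescaling of the diagonal.

\subsection{Mixtures with positive weights.}

When all weights must be positive we obtain the following.

\medskip
\noindent\textbf{Theorem 2:} \emph{(i) $M(N)\le2p+1$ for every odd prime $p\ge N$. Hence $M(N)\le2N+O(N^{0.525})$ for all $N$, odd or even.}

\emph{(ii) If $s$ is a prime power and $N=s^2-s+1$, then}
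\[
M(N)\le s^2+s+2\le N+2\sqrt N+3 .
\]

\noindent\textbf{Proof:} Both parts use the character construction of \cite{rs,gr,bh}, in the following form. Let $H$ be a subgroup of index $N$ in a finite abelian group $\Gamma$. Suppose that $g_0,\dots,g_{N-1}$ represent the cosets of $H$ and form a \emph{Sidon set}. This means that $g_x+g_y=g_{x'}+g_{y'}$ only when $\{x,y\}=\{x',y'\}$. We claim that
\begin{equation}\label{sidon}
M(N)\le|H|+1 .
\end{equation}
For each character $\chi$ of $\Gamma$ put $|\chi\ra=N^{-1/2}\sum_x\chi(g_x)|x\ra$. The ratio of two distinct characters that agree on $H$ is a nontrivial character of $\Gamma/H$, so their vectors are orthogonal. The vectors $|\chi\ra$ thus fall into $|H|$ orthonormal bases. Orthogonality of characters and the Sidon property give
\begin{align*}
\sum_\chi|\la\chi|u\ra|^4&=\frac{|\Gamma|}{N^2}\sum_{g_x+g_y=g_{x'}+g_{y'}}u_xu_y\bar u_{x'}\bar u_{y'}\\
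&=\frac{|H|}N\big(2\|u\|^4-F_0\big).
\end{align*}
Give these bases the weight $N/|H|$ and the standard basis the weight $1$. Then eqn~(\ref{quartic}) holds, which proves the claim.

For (i) take $\Gamma=\mathbb Z_{2N}\times\mathbb Z_p$, $H=\{0,N\}\times\mathbb Z_p$, and $g_x=(x,x^2)$ for $0\le x<N$. These represent the cosets of $H$. If $g_x+g_y=g_{x'}+g_{y'}$, the first coordinate forces $x+y=x'+y'$ as integers. The second then gives $xy\equiv x'y'\pmod p$. The two pairs are the roots of the same quadratic modulo $p$, and they coincide because $N\le p$. So eqn~(\ref{sidon}) applies with $|H|=2p$. One can choose $p=N+O(N^{0.525})$ by \cite{bhp}.

For (ii) we write the group multiplicatively and take
\[
\Gamma=\mathbb F_{s^6}^*/\mathbb F_{s^2}^*,\qquad|\Gamma|=(s^2+s+1)(s^2-s+1).
\]
Let $H$ be the image of $\mathbb F_{s^3}^*$. Since $\mathbb F_{s^3}\cap\mathbb F_{s^2}=\mathbb F_s$, it has order $s^2+s+1$ and index $N$. Choose $\xi$ with $\mathbb F_{s^6}=\mathbb F_{s^2}(\xi)$. Let $\Lambda=\mathbb F_{s^2}+\mathbb F_{s^2}\,\xi$, and let $D$ be the image of $\Lambda\setminus\{0\}$ in $\Gamma$.

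The set $D$ is Sidon. Its elements are the nonzero polynomials in $\xi$ of degree at most one over $\mathbb F_{s^2}$, taken up to scalars. As $1,\xi,\xi^2$ are independent over $\mathbb F_{s^2}$, two products of pairs agree in $\Gamma$ only if the product polynomials are proportional. Unique factorization then identifies the pairs.

The set $D$ also meets every coset of $H$. Indeed, for $\gamma\ne0$, the spaces $\gamma\mathbb F_{s^3}$ and $\Lambda$ have dimensions $3$ and $4$ over $\mathbb F_s$. They lie in a space of dimension $6$, so they share a nonzero vector.

Selecting one element of $D$ in each coset, we can apply eqn~(\ref{sidon}) and get $M(N)\le s^2+s+2=N+2s+1$. The last inequality of the theorem follows from $(s-1)^2\le N$. \hfill$\square$

\medskip
Part (ii) covers infinitely many new dimensions. For a prime $s\equiv5\pmod{12}$ we have $N\equiv3\pmod9$ and $N+1\equiv2\pmod4$, so neither $N$ nor $N+1$ is a prime power. The choices $s=5,8,11$ give
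\[
M(21)\le32,\quad M(57)\le74,\quad M(111)\le134 .
\]

\subsection{Several output copies.}

Suppose that after the outcome $j$ one prepares $t-1$ copies of $|\psi_j\ra$, for a fixed $t\ge2$. The analogue of eqn~(\ref{rel}) is
\[
\sum_{a,j}c_a\,{\rm tr}(\rho{\bf P}^{(a)}_j)\,({\bf P}^{(a)}_j)^{\otimes(t-1)}
={\rm tr}_1\big[(\rho\otimes\Id^{\otimes(t-1)})\Pi_{sym}\big],
\]
where $\Pi_{sym}$ projects onto the symmetric subspace of $t$ copies. The argument given for eqn~(\ref{quartic}) shows that this is equivalent to $\sum_{a,j}c_a({\bf P}_j^{(a)})^{\otimes t}=\Pi_{sym}$, and also to
\begin{equation}\label{tform}
\sum_{a,j}c_a|\la\psi^{(a)}_j|u\ra|^{2t}=\|u\|^{2t}.
\end{equation}
Let $R_t(N)$ be the least number of bases for which it holds with real weights.

\medskip
\noindent\textbf{Theorem 3:} \emph{For every fixed $t\ge2$, $R_t(N)=\Theta(N^{t-1})$.}

\medskip
\noindent\textbf{Proof:} The lower bound is the usual dimension count. Since $\Pi_{sym}$ is a positive multiple of the Haar average of ${\bf P}^{\otimes t}$, the weighted sum of any polynomial of bidegree $(t,t)$ over the $mN$ basis vectors is a positive multiple of its integral over the sphere. Apply this to $|f|^2$, where $f$ has bidegree $(l,t-l)$ and $l=\lfloor t/2\rfloor$. It follows that no nonzero $f$ vanishes at all these vectors. The space of such $f$ has dimension at least $N^t/(l!\,(t-l)!)$, so $m\ge N^{t-1}/(l!\,(t-l)!)$.

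For the upper bound let $N\ge t$ and $1\le k\le t$. The Haar average of $\sum_j|\la\psi_j|u\ra|^{2t}$ over the bases of $\mathbb C^k$ is $\gamma_k\|u\|^{2t}$ with $\gamma_k>0$. By Carath\'eodory's theorem it equals a convex combination over $O_t(1)$ bases. Place these bases simultaneously on a family of disjoint $k$-subsets $L$ of the levels, with standard vectors elsewhere. With $O_t(1)$ bases of $\mathbb C^N$ we obtain
\[
\gamma_k\sum_L\Big(\sum_{x\in L}w_x\Big)^t+\sum_{x\ {\rm not\ covered}}w_x^t .
\]
A $k$-subset meets fewer than $k\binom{N-1}{k-1}$ others. Greedy colouring therefore divides all $k$-subsets into at most $k\binom{N-1}{k-1}$ families of disjoint subsets. Each level is covered in exactly $\binom{N-1}{k-1}$ of the families. Summing over them and subtracting a multiple of the standard-basis form $\sum_xw_x^t$, we obtain
\[
E_k=\sum_{|L|=k}\Big(\sum_{x\in L}w_x\Big)^t
\]
from $O_t(N^{k-1})$ bases.

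Let $Z_j$ be the sum of those terms of $(\sum_xw_x)^t$ that contain exactly $j$ distinct variables. Then
\[
E_k=\sum_{j=1}^k\binom{N-j}{k-j}Z_j .
\]
This system is triangular with unit diagonal. Hence $\|u\|^{2t}=\sum_{j=1}^tZ_j$ is a real combination of $E_1,\dots,E_t$, and eqn~(\ref{tform}) holds with $O_t(N^{t-1})$ bases. \hfill$\square$

\medskip
We close by comparing with earlier work. For prime $N$, eqn~(\ref{rel}) is already present in Ivanovi\'c's reconstruction formula \cite{iv}. Eqn~(\ref{quartic}) says that the bases form a weighted complex projective 2-design, a property established for complete sets of MUB in \cite{kr}. Roy and Scott \cite{rs} introduced $M(N)$ and its analogue for $t$-designs. Besides their $N+2$ bases, they obtained $kN+2$ bases when $kN+1$ is a prime power.

The best general bounds known to us are those of McConnell and Gross \cite{mg}: $2N+O(N^{0.525})$ for odd $N$ and $3N+O(N^{0.525})$ for even $N$. They also report computer searches by Scott, which give $21$, $33$ and $38$ bases for $N=14$, $20$ and $21$. Theorem 1 gives $19$, $25$ and $29$ with real weights, and Theorem 2 replaces $38$ by $32$ with positive weights. Theorem 2(i) is a modification of the construction in \cite{mg}, in which $\Gamma$ is no longer required to split over $H$. Groups that do not split occur for MUB in \cite{gr}.

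The Sidon set in Theorem 2(ii) is Singer's \cite{singer}. The cosets of $H$ form the classical partition of the projective plane of order $s^2$ into Baer subplanes \cite{bruck}. What is new there is the use of this partition to sort the characters into orthonormal bases. Jasper and Mixon \cite{jm} used dense Sidon sets to get positive 2-designs with $N^2+O(N^{1.525})$ vectors in all dimensions, but without dividing them into bases.

Pairing the Fourier bases with $\tau=0,1$ is the familiar splitting of a Toeplitz matrix into circulant and skew-circulant parts. Layers with $k=2$ are the bases of Wang \emph{et al.} \cite{ddb}, who need $2N-1$ or $2N$ of them. Bases supported on the lines of a net were used by Wocjan and Beth \cite{wb}. Designs with real weights appear in \cite{mw}, and Dillon \cite{dillon} built signed spherical designs of optimal order from sparse vectors. Theorem 3 takes over the idea of sparse supports and meets the additional requirement that the vectors form orthonormal bases.

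Theorems 1 and 3 use negative weights, and we have not been able to remove them. For positive weights and general $N$, the gap between $N+1$ and the bound $(2+o(1))N$ of Theorem 2 remains.

\end{document}
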